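\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newcommand{\C}{\mathcal{C}}
\def\dd{\hbox{-}}
\newcommand{\step}[2]{\medskip\noindent\emph{(#1) #2}\smallskip}

\title[Star cutsets and induced subdivisions of $K_4$]{Star cutsets and induced subdivisions of $K_4$.\\ Five colors suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\'ev\^eque, Maffray and Trotignon conjectured in 2012 that a graph with no induced subdivision of $K_4$ is $4$-colorable. The best bound so far has been eight colors. We show that five colors suffice, and we prove the conjecture for graphs with no diamond. In general the conjecture remains open, by one color.

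The proof adapts the method of forcers and star cutsets that Abrishami, Chudnovsky and Vu\v{s}kovi\'c introduced for even-hole-free graphs of bounded degree. Our forcers are the induced cycles in which no other vertex has three neighbors. We find a side of a star cutset that contains no forcer, and we extend colorings to that side.
\end{abstract}

\maketitle

\section{Introduction}

Graphs here are finite, with no loops or parallel edges. We say that $G$ \emph{contains} $H$ when some induced subgraph of $G$ is isomorphic to $H$, and that $G$ is \emph{$H$-free} otherwise. An \emph{ISK4} is an induced subgraph that is a subdivision of $K_4$, possibly $K_4$ itself.

A graph with no subdivision of $K_4$ as a subgraph is series-parallel, and hence $3$-colorable. Forbidding only induced subdivisions gives a much larger class, which includes the complete bipartite graphs and the line graphs of subcubic graphs. L\'ev\^eque, Maffray and Trotignon \cite{LMT} proved a decomposition theorem for this class, showed that its chromatic number is bounded, and proposed the following.

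\begin{conjecture}[\cite{LMT}]\label{conj}
Every ISK4-free graph is $4$-colorable.
\end{conjecture}

Four colors are needed, for instance by a cycle of length five together with a vertex adjacent to all of it. The bound in \cite{LMT} is a very large constant. Le \cite{Le} reduced it to $24$, and Chen, Chen, Cui, Feng and Liu \cite{Chen8} reduced it to $8$, which is the best general bound we know of.

More is known when small graphs are excluded as well. Chudnovsky, Liu, Schaudt, Spirkl, Trotignon and Vu\v{s}kovi\'c \cite{CLSSTV} proved that triangle-free ISK4-free graphs are $3$-colorable, as conjectured in \cite{TV}. A \emph{diamond} is $K_4$ minus an edge, and a \emph{bowtie} consists of two triangles sharing one vertex. Conjecture~\ref{conj} was verified in \cite{ChenDB} for graphs with neither a diamond nor a bowtie, and the structure of these graphs was recently studied further in \cite{LSW}.

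We do not prove Conjecture~\ref{conj} in full. Our first result comes within one color of it.

\begin{theorem}\label{thm:five}
Every ISK4-free graph is $5$-colorable.
\end{theorem}

Our second result settles the conjecture when diamonds alone are excluded.

\begin{theorem}\label{thm:four}
Every diamond-free ISK4-free graph is $4$-colorable.
\end{theorem}

A \emph{prism} consists of two disjoint triangles joined by three disjoint paths, with no other edges. Let $\C$ be the class of graphs that contain no ISK4, no prism, no $K_{3,3}$ and no $K_{2,2,2}$. The results of \cite{LMT} reduce the coloring problem to $\C$, but for graphs in $\C$ they provide only star cutsets and double star cutsets. Colorings of the two sides of such a cutset need not fit together, and this is the main difficulty. On the way to the two theorems above we also prove the following.

\begin{theorem}\label{thm:degree}
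Every nonnull graph in $\C$ has a vertex of degree at most five. Every nonnull diamond-free graph in $\C$ has a vertex of degree at most three.
\end{theorem}

\subsection{Outline of the proof of Theorem \ref{thm:five}}

Our starting point is the way star cutsets are used in \cite{ACV}. There, certain induced subgraphs, called \emph{forcers}, give rise to star separations. A weight function orients these separations, and cutting along one destroys the forcer responsible for it. After finitely many rounds one reaches an induced subgraph, the central bag, that has no forcers and is therefore simple. A bound on the maximum degree is needed to split the separations into boundedly many non-crossing families.

We keep the forcers and the oriented separations, but we make two changes. First, the orientation comes from a connected set, the \emph{root}, and not from a weight function. Second, we follow the side \emph{away} from the root. We then need only one nested sequence of separations, and so no bound on the degree is required.

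Our forcers are the induced cycles in which no other vertex has three neighbors. In particular, every triangle is a forcer. Suppose that the current side contains a forcer. We show that either the root can be enlarged while the forcer survives, or some vertex of the side is the center of a star cutset that cuts off a smaller side. The process ends with a connected set $D$ that contains no forcer, and whose neighborhood is contained in the closed neighborhood of one vertex $p$.

Since $D$ is triangle-free, it is $2$-degenerate by \cite{CLSSTV}. Next we show that each vertex of $D$ has at most three neighbors outside $D$, and that the vertices with exactly three can all receive the color of $p$. Every other vertex of $D$ then sees at most two colors, so every $5$-coloring of $G\setminus D$ extends to $G$.

Several ingredients come from earlier work. Linking a vertex to a cycle is the basic tool of \cite{LMT}. Joining the attachments of a cycle through a connected set that is anticomplete to it is how Le \cite{Le} analyzes distance levels. Star cutsets given by wheels are used in \cite{CLSSTV}.

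Section~\ref{sec:subdivisions} collects facts about induced subdivisions. Section~\ref{sec:forcers} constructs the set $D$, and Section~\ref{sec:lobes} describes how it attaches to the rest of the graph. Theorem~\ref{thm:five} is proved in Section~\ref{sec:five}, and Theorem~\ref{thm:four} in Section~\ref{sec:four}.

\subsection{Terminology and notation}

We identify a vertex set with the subgraph it induces. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ that have a neighbor in $X$, and $N[X]=X\cup N(X)$. Two disjoint sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is. Paths are induced, and $P^*$ denotes the interior of a path $P$. A \emph{hole} is an induced cycle with at least four vertices.

A \emph{$2$-cutset} is a set of two vertices whose deletion disconnects the graph. A $2$-cutset $\{a,b\}$ of $G$ is \emph{proper} if $a,b$ are non-adjacent and $G\setminus\{a,b\}$ can be partitioned into nonempty anticomplete sets $X,Y$ such that neither $X\cup\{a,b\}$ nor $Y\cup\{a,b\}$ is a path from $a$ to $b$.

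A graph $G$ is a \emph{rich square} if it has a hole $Z$ of length four such that $G\setminus Z$ has at least two components, each of one of the following kinds:
\begin{itemize}
\item a single vertex complete to $Z$;
\item a path of length at least one whose interior is anticomplete to $Z$, and such that the neighborhoods in $Z$ of its two ends are two disjoint edges of $Z$.
\end{itemize}
Thus every rich square has a vertex of degree at most four, and a diamond-free rich square has at least four vertices of degree three.

We rely on the following three results.

\begin{theorem}[\cite{LMT}; see also \cite{Le}]\label{thm:LMT}
Let $G$ be an ISK4-free graph that contains $K_{3,3}$, a prism or $K_{2,2,2}$. Then one of the following holds:
\begin{itemize}
\item $G$ is a complete bipartite or complete tripartite graph of minimum degree at least three;
\item $G$ is the line graph of a graph of maximum degree at most three;
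\item $G$ is a rich square;
\item $G$ has a clique cutset or a proper $2$-cutset.
\end{itemize}
\end{theorem}

\begin{theorem}[\cite{CLSSTV}]\label{thm:trianglefree}
Every nonnull graph that contains no ISK4, no triangle and no $K_{3,3}$ has a vertex of degree at most two.
\end{theorem}

\begin{theorem}[\cite{ERT}]\label{thm:ERT}
Let $X$ be a connected graph in which each vertex has a list of at least as many colors as its degree. If $X$ cannot be colored from these lists, then every block of $X$ is a complete graph or an odd cycle.
\end{theorem}

\section{Induced subdivisions}\label{sec:subdivisions}

This section records the configurations that will give us contradictions. Let $Z$ be an induced cycle, possibly a triangle, and let $v\notin Z$. We say that $v$ is \emph{linked} to $Z$ if $v$ is joined to three distinct vertices of $Z$ in such a way that $Z$ and the three joining paths induce a subdivision of $K_4$. In an ISK4-free graph no vertex is linked to an induced cycle. In particular, no vertex outside an induced cycle has exactly three neighbors in it.

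We write $\overline{C_6}$ for the prism on six vertices.

\begin{lemma}\label{lem:subdivision}
A graph in $\C$ contains no subdivision of $K_{3,3}$ and no subdivision of $\overline{C_6}$.
\end{lemma}

\begin{proof}
Deleting an edge from $K_{3,3}$, or an edge of a triangle from $\overline{C_6}$, leaves a subdivision of $K_4$. So if one of these edges is subdivided, then deleting its subdividing vertices gives an ISK4. If none is subdivided, then we have $K_{3,3}$ or a prism.
\end{proof}

The next lemma forbids three simple attachments to a cycle.

\begin{lemma}\label{lem:three}
Let $G\in\C$, let $Z$ be an induced cycle of $G$, and let $R$ be a connected set disjoint from $Z$. It is impossible that exactly three vertices of $Z$ have a neighbor in $R$ and that each of them has exactly one.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $a',b',c'\in R$ be the neighbors of the three vertices. They need not be distinct. Let $P$ be a path in $R$ from $a'$ to $b'$. If $c'\in P$, then $c'$ is linked to $Z$. So $c'\notin P$. Let $Q$ be a shortest path in $R\setminus P$ from $c'$ to a vertex $w$ that has a neighbor in $P$.

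If $w$ has just one neighbor in $P$, then that neighbor is linked to $Z$. If $w$ has two non-adjacent neighbors in $P$, then $w$ is linked to $Z$ by $Q$ and by the paths through its first and last neighbors in $P$. Otherwise $w$ has exactly two neighbors in $P$, and they are adjacent. Then $Z\cup P\cup Q$ is a subdivision of $\overline{C_6}$, contrary to Lemma~\ref{lem:subdivision}.
\end{proof}

\begin{lemma}\label{lem:minimal}
Let $M$ be minimal among the connected sets that include three given vertices. Then either $M$ is a triangle, or one of the three vertices has exactly one neighbor in $M$.
\end{lemma}

\begin{proof}
Every other vertex of $M$ is a cut vertex of $M$. So we may assume that $M$ has no vertex of degree one. Each end-block of $M$ then has at least two vertices that are not cut vertices of $M$. Hence $M$ has only one block, and this block consists of the three given vertices.
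\end{proof}

\section{Rooted sides and forcers}\label{sec:forcers}

In this section we find a side of a star cutset that contains no forcer. The main result is Theorem~\ref{thm:lobe}.

A \emph{rooted side} of $G$ is a pair $(D,B)$ with the following properties:
\begin{itemize}
\item $D$ is a nonempty connected set;
\item $B$, the \emph{root}, is a subset of $V(G)\setminus N[D]$ that is connected or empty;
\item every vertex of $N(D)$ with no neighbor in $B$ is adjacent to all the other vertices of $N(D)$.
\end{itemize}
A vertex of $N(D)$ with no neighbor in $B$ is called an \emph{apex}. A rooted side that has an apex is a \emph{lobe}. If $p$ is an apex, then $p\in N(D)\subseteq N[p]$.

Let $s,t\in N(D)$ be distinct. If they are non-adjacent, then neither is an apex, so both have neighbors in $B$. Hence there is always a path from $s$ to $t$ with interior in $B$. We call it a \emph{root path}; it is a single edge when $s,t$ are adjacent. Its interior is anticomplete to $D$ and to every apex.

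Similarly, any three vertices $r,s,t\in N(D)$ lie in a connected subset of $B\cup\{r,s,t\}$. We can take $\{r,s,t\}$ if one of them is an apex, and $B\cup\{r,s,t\}$ otherwise.

There are two ways to pass from a rooted side to a smaller one.

\begin{lemma}\label{lem:move}
Let $(D,B)$ be a rooted side.
\begin{enumerate}[(i)]
\item If $s\in N(D)$ and $D'$ is a component of $D\setminus N(s)$, then $(D',B')$ is a rooted side for some $B'$.
\item If $h\in D$ is complete to $N(D)$ and $D'$ is a component of $D\setminus\{h\}$, then $(D',B)$ is a lobe with apex $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $B'=\{s\}$ if $s$ is an apex, and $B'=B\cup\{s\}$ otherwise. Then $B'$ is connected and anticomplete to $D'$. Every vertex of $N(D')$ lies in $N(D)\setminus\{s\}$ or in $D\cap N(s)$. In both cases it has a neighbor in $B'$.

For (ii), we have $h\in N(D')\subseteq N(D)\cup\{h\}$. The vertices of $N(D')$ with no neighbor in $B$ are $h$ and some apexes of $(D,B)$. Each of them is adjacent to all the other vertices of $N(D)\cup\{h\}$.
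\end{proof}

A \emph{forcer} in $G$ is an induced cycle $Z$ such that every vertex of $G\setminus Z$ has at most two neighbors in $Z$. In an ISK4-free graph every triangle is a forcer. We can now prove the main result of the section.

\begin{theorem}\label{thm:lobe}
Let $G\in\C$ be connected, with minimum degree at least four. Then $G$ has a lobe $(D,B)$ such that no forcer of $G$ is contained in $D$.
\end{theorem}

\begin{proof}
Call a rooted side $(D,B)$ \emph{active} if it is a lobe or $D$ contains a forcer of $G$. If $v$ is any vertex and $D$ is a component of $G\setminus\{v\}$, then $(D,\emptyset)$ is a lobe. Choose an active rooted side $(D,B)$ with $|D|$ minimum, and let $S=N(D)$. Since $D\neq V(G)$, the set $S$ is nonempty.

It is enough to show that $D$ contains no forcer, so suppose that it contains one. The minimality of $D$ and Lemma~\ref{lem:move} give the following.

\step{1}{Every vertex of $S$ has a neighbor in every forcer contained in $D$, and no vertex of $D$ is complete to $S$.}

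Let $D_0$ be the set of vertices of $D$ that have no neighbor in $S$.

\step{2}{Every component $F$ of $D_0$ is a tree, and every vertex of $G\setminus F$ has at most one neighbor in $F$.}

Suppose not. Then there are a path $Q\subseteq D_0$ of length at least one and a vertex $y\in D\setminus Q$ adjacent to both ends of $Q$. Choose them with $Q$ as short as possible. Then $Q\cup\{y\}$ is an induced cycle.

Suppose that a vertex $x$ outside this cycle has at least three neighbors in it. Then $x$ has two neighbors in $Q$, so $x\in D$. By the choice of $Q$, its neighbors in $Q$ are the two ends. So $x$ has exactly three neighbors in the cycle, which is impossible. Hence $Q\cup\{y\}$ is a forcer. Since $S$ is anticomplete to $Q$, the first part of (1) shows that $y$ is complete to $S$, contrary to the second part. This proves (2).

\medskip

Fix a forcer $Z\subseteq D$. Each vertex of $S$ has one or two neighbors in $Z$, and we call it \emph{single} or \emph{double} accordingly.

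\step{3}{Let $s\in S$ be double, with neighbors $a,b$ in $Z$, and let $t\in S$ have a neighbor in $Z\setminus\{a,b\}$. Then $t$ is double, $s$ and $t$ have a common neighbor in $Z$, and each of them has two adjacent neighbors in $Z$.}

Let $L$ be a root path from $s$ to $t$. If $t$ is single, then $s$ is linked to $Z$. If $t$ is double and has no common neighbor with $s$ in $Z$, then $Z\cup L$ is a subdivision of $K_{3,3}$ or of $\overline{C_6}$, contrary to Lemma~\ref{lem:subdivision}. So we may assume that the neighbors of $t$ in $Z$ are $b$ and $c$, where $c\neq a$.

Suppose that $a,b$ are non-adjacent. Delete from $Z\cup L$ the interior of the arc of $Z$ between $a$ and $b$ that avoids $c$. What remains is an ISK4 with branch vertices $s,t,b,c$. So $a,b$ are adjacent, and by symmetry so are $b,c$. This proves (3).

\step{4}{There are distinct $a,b\in Z$ such that $Z\setminus\{a,b\}\subseteq D_0$. Moreover, some $t_a\in S$ has $a$ as its only neighbor in $Z$, and some $t_b\in S$ has $b$ as its only neighbor in $Z$.}

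Suppose first that two double vertices $s,t$ have different neighborhoods in $Z$. By (3), these neighborhoods are edges $ab$ and $bc$. By (1), some $r\in S$ is non-adjacent to $b$. Applying (3) to $r$ and each of $s,t$, we find that the neighbors of $r$ in $Z$ are $a$ and $c$, and that they are adjacent. So $Z$ is a triangle, and the roles of $r,s,t$ are symmetric.

Let $M$ be a minimal connected subset of $B\cup\{r,s,t\}$ that includes $r,s,t$. If $M$ is a triangle, then $Z\cup M$ is $K_{2,2,2}$. So by Lemma~\ref{lem:minimal} we may assume that $r$ has exactly one neighbor in $M$. Now each vertex of the triangle $\{a,c,r\}$ has exactly one neighbor in the connected set $M\setminus\{r\}$, contrary to Lemma~\ref{lem:three}.

Thus all double vertices have the same neighborhood in $Z$. If there is a double vertex, then by (3) its two neighbors are the only vertices of $Z$ with a neighbor in $S$. If there is none, then again at most two vertices of $Z$ have a neighbor in $S$. Indeed, otherwise Lemma~\ref{lem:three} is violated by a connected set consisting of three suitable single vertices and a subset of $B$.

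In either case $Z\setminus\{a,b\}\subseteq D_0$ for some distinct $a,b\in Z$. By (1), neither $a$ nor $b$ is complete to $S$, and this gives $t_b$ and $t_a$. This proves (4).

\medskip

Let $A_1,A_2$ be the two arcs of $Z$ between $a$ and $b$, named so that $A_1$ has an interior vertex. Let $F$ be the component of $D_0$ that contains the interior of $A_1$. By (2), neither $a$ nor $b$ has a neighbor in $F\setminus A_1$. It follows that the interior of $A_2$ is disjoint from $F$, and so it is anticomplete to $F$.

Let $f$ be a vertex of the tree $F$ with at most one neighbor in $F$. Since $f$ has degree at least four in $G$, it has a neighbor $z\notin F\cup\{a,b\}$. Then $z\in D\setminus D_0$, so $z\notin Z$ and $z$ has a neighbor $s\in S$. By (2), $f$ is the only neighbor of $z$ in $F$.

Let $P$ be the shortest path in $F\cup\{z\}$ from $z$ to the interior of $A_1$, and let $c$ be its end in $A_1$. The set $P^*$ is anticomplete to $S$ and to $Z\setminus\{c\}$. The vertex $z$ has at most one neighbor in $A_2$. For otherwise it has exactly two, as $Z$ is a forcer, and these together with $P$ link $z$ to $Z$.

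\step{5}{$z$ has no neighbor in $A_2$.}

Suppose that $z$ is adjacent to $a$. Let $Z'$ be the cycle formed by $P$, the part of $A_1$ between $c$ and $a$, and the edge $az$. By (2), the cycle $Z'$ is induced, and every vertex outside $Z'$ has at most one neighbor in $Z'\setminus\{a,z\}$. No vertex has exactly three neighbors in $Z'$, so $Z'$ is a forcer. By (1), $t_b$ has a neighbor in $Z'$, and this neighbor must be $z$. But now $z$ is linked to $Z$ by $z\dd a$, $z\dd t_b\dd b$ and $P$. So $z$ is non-adjacent to $a$, and likewise to $b$.

Suppose next that $z$ has a neighbor $d$ in the interior of $A_2$. If $s$ is single, then $z$ is linked to $Z$ by $z\dd d$, by $P$, and through $s$. If $s$ is double, then $Z\cup P\cup\{s\}$ is a subdivision of $K_{3,3}$ with sides $\{a,b,z\}$ and $\{c,d,s\}$. Both are impossible. This proves (5).

\medskip

If $s$ is double, then $s$ is linked to $Z$ by $s\dd a$, by $s\dd b$, and through $P$. So by symmetry we may assume that $a$ is the only neighbor of $s$ in $Z$.

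If $t_b$ is non-adjacent to $z$, then $s$ is linked to $Z$ by $s\dd a$, through $P$, and through a root path from $s$ to $t_b$. So $t_b$ is adjacent to $z$. Now $Z\cup P\cup\{s,t_b\}$ is an ISK4 if $s$ is non-adjacent to $t_b$, and it is a subdivision of $\overline{C_6}$ otherwise. This contradiction completes the proof.
\end{proof}

\section{Attachments to a lobe}\label{sec:lobes}

Here we describe the edges that leave a lobe. Throughout this section, $G\in\C$ and $(D,B)$ is a lobe of $G$ with apex $p$. We write $S=N(D)$ and $U=S\setminus\{p\}$. Since $p$ is complete to $U$, the set $U$ contains no triangle.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}[(i)]
\item At most one vertex of $S$ is adjacent to both ends of a given edge of $D$.
\item A neighbor of $p$ in $D$ has at most one neighbor in $U$.
\item There is no induced subdivision of $K_{1,3}$ whose leaves are in $U$ and whose other vertices are in $D\setminus N(p)$.
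\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $s,t\in S$ are both adjacent to the two ends of an edge of $D$. This edge and a root path from $s$ to $t$ form an ISK4, which proves (i). The same argument proves (ii), using an edge from $p$ to $D$ and two vertices of $U$.

For (iii), let $T$ be such a subdivision, with center $v$ and leaves $u_1,u_2,u_3$. Let $L$ be a shortest root path between two of the leaves, say between $u_1$ and $u_2$. If $u_3$ has no neighbor in $L^*$, then $T\cup L\cup\{p\}$ is an ISK4 with branch vertices $p,v,u_1,u_2$. So $u_3$ has a neighbor $b\in L^*$, and the choice of $L$ implies that $L^*=\{b\}$. But then $T\cup\{p,b\}$ is a subdivision of $K_{3,3}$, contrary to Lemma~\ref{lem:subdivision}.
\end{proof}

A vertex of $D$ is \emph{heavy} if it has at least three neighbors in $S$. Heavy vertices attach in only one way.

\begin{lemma}\label{lem:heavy}
If $v\in D$ is heavy, then $v$ is non-adjacent to $p$, and $N(v)\cap S$ is a path on three vertices.
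\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(ii), $v$ is non-adjacent to $p$. Consider three neighbors of $v$ in $U$. They do not form a triangle, and by Lemma~\ref{lem:basic}(iii) they do not form a stable set. If they span exactly one edge, then together with $p$ and $v$ they form an ISK4. So they form a path.

If $v$ has four neighbors in $U$, then every three of them form a path, so the four form a hole. This hole together with $p$ and $v$ is $K_{2,2,2}$, a contradiction.
\end{proof}

The following lemma is used for both of our coloring theorems.

\begin{lemma}\label{lem:neighbor}
Let $v\in D\setminus N(p)$ have non-adjacent neighbors $a,a'\in U$. Let $y\in D$ be a neighbor of $v$ that has a neighbor $c\in S\setminus N(v)$, where we take $c=p$ if $y$ is adjacent to $p$. Then, after possibly exchanging $a$ and $a'$:
\begin{itemize}
\item $y$ is adjacent to $a$ and not to $a'$;
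\item $c$ is adjacent to $a$;
\item if $c\neq p$, then $c$ is non-adjacent to $a'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ be the hole $p\dd a\dd v\dd a'\dd p$. If $c\neq p$, then $c$ is adjacent to $p$ and not to $v$. In that case $c$ is adjacent to at most one of $a,a'$, since it does not have exactly three neighbors in $Z$.

Suppose that $y$ is adjacent to neither $a$ nor $a'$. If $c=p$, then $Z$, $y$ and a root path from $a$ to $a'$ form an ISK4. So $c\neq p$, and $y$ is non-adjacent to $p$. If $c$ is adjacent to one of $a,a'$, then $c$ is linked to $Z$ by its two edges to $Z$ and by $c\dd y\dd v$. Otherwise $\{v,y,a,a',c\}$ violates Lemma~\ref{lem:basic}(iii).

So we may assume that $y$ is adjacent to $a$. By Lemma~\ref{lem:basic}(i), $y$ is non-adjacent to $a'$. We are done if $c=p$, so let $c\neq p$. It remains to show that $c$ is adjacent to $a$. Suppose it is not. If $c$ is non-adjacent to $a'$, then $a$ has exactly three neighbors in the hole $p\dd a'\dd v\dd y\dd c\dd p$. If $c$ is adjacent to $a'$, then the triangles $\{a,v,y\}$ and $\{p,a',c\}$ form a prism. Both are impossible.
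\end{proof}

We deduce that the neighbors of a heavy vertex have few attachments.

\begin{lemma}\label{lem:light}
If $y\in D$ is adjacent to a heavy vertex, then $y$ has at most one neighbor in $S$. In particular, the heavy vertices form a stable set.
\end{lemma}

\begin{proof}
Let $v$ be a heavy neighbor of $y$, and let $a\dd q\dd a'$ be the path $N(v)\cap S$. By Lemma~\ref{lem:basic}(i), it suffices to show that $y$ has no neighbor in $S\setminus N(v)$. Suppose that it has one, and take $c$ and $a$ as in Lemma~\ref{lem:neighbor}.

Since $y$ is adjacent to $a$, Lemma~\ref{lem:basic}(i) shows that $y$ is adjacent to neither $q$ nor $a'$. If $c\neq p$, then $c$ is non-adjacent to $a'$, and it is non-adjacent to $q$ because $\{a,c,q\}$ is not a triangle. The set $\{p,v,q,a'\}$ is a diamond whose missing edge is $pv$. Adding the path $v\dd y\dd p$ if $c=p$, or the path $v\dd y\dd c\dd p$ if $c\neq p$, gives an ISK4, a contradiction.
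\end{proof}

\section{Coloring ISK4-free graphs with five colors}\label{sec:five}

We first show that a triangle-free lobe is a reducible configuration.

\begin{lemma}\label{lem:extend}
Let $G\in\C$, and let $(D,B)$ be a lobe of $G$ such that $D$ is triangle-free. Then some vertex of $D$ has degree at most five in $G$, and every $5$-coloring of $G\setminus D$ extends to $G$.
\end{lemma}

\begin{proof}
Let $p$ be an apex. By Theorem~\ref{thm:trianglefree}, every nonempty subset of $D$ has a vertex with at most two neighbors in that subset. Together with Lemma~\ref{lem:heavy}, this proves the first assertion.

Now take a $5$-coloring of $G\setminus D$, and let $W$ be the set of heavy vertices. Give every vertex of $W$ the color of $p$. The coloring remains proper: $W$ is stable by Lemma~\ref{lem:light}, and by Lemma~\ref{lem:heavy} every neighbor of $W$ outside $D$ is adjacent to $p$.

Let $y\in D\setminus W$. If $y$ has no neighbor in $W$, then it has at most two colored neighbors. If $y$ has a neighbor in $W$, then by Lemma~\ref{lem:light} all but at most one of its colored neighbors lie in $W$, and those all have the same color. In both cases at least three colors are available for $y$.

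Order $D\setminus W$ so that each vertex has at most two earlier neighbors, and color it greedily in this order.
\end{proof}

If $G\in\C$ is connected and has minimum degree at least four, then Theorem~\ref{thm:lobe} gives a triangle-free lobe. So Lemma~\ref{lem:extend} proves the first statement of Theorem~\ref{thm:degree}. We can now prove our main result.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $G$ be a counterexample with as few vertices as possible. Then $G$ is connected, has minimum degree at least five, and has no clique cutset.

Suppose that $\{a,b\}$ is a $2$-cutset of $G$. Then $a,b$ are non-adjacent, and every component of $G\setminus\{a,b\}$ contains neighbors of both. For such a component $X$, let $G_X$ be obtained from $X\cup\{a,b\}$ by adding the edge $ab$. This graph is ISK4-free, because in an ISK4 the edge $ab$ could be replaced by a path from $a$ to $b$ through another component. So each $G_X$ is $5$-colorable. After permuting colors, these colorings agree on $\{a,b\}$ and combine to a $5$-coloring of $G$, a contradiction.

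Hence $G$ has no $2$-cutset. Complete bipartite and complete tripartite graphs are $3$-colorable. Rich squares and line graphs of subcubic graphs have a vertex of degree at most four. Therefore $G\in\C$, by Theorem~\ref{thm:LMT}.

By Theorem~\ref{thm:lobe}, $G$ has a lobe $(D,B)$ such that $D$ is triangle-free. The graph $G\setminus D$ is $5$-colorable by the choice of $G$. By Lemma~\ref{lem:extend}, so is $G$, a contradiction.
\end{proof}

\section{Diamond-free graphs}\label{sec:four}

So far we have used only that the lobe of Theorem~\ref{thm:lobe} contains no triangle. In this section we use the longer forcers as well. We begin with the second statement of Theorem~\ref{thm:degree}.

\begin{theorem}\label{thm:three}
Every nonnull diamond-free graph in $\C$ has a vertex of degree at most three.
\end{theorem}

\begin{proof}
Suppose that $G\in\C$ is connected and diamond-free, with minimum degree at least four. Let $(D,B)$ be as in Theorem~\ref{thm:lobe}, with apex $p$, and define $S$ and $U$ as in Section~\ref{sec:lobes}.

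By Lemma~\ref{lem:heavy}, a heavy vertex would lie in a diamond. So every vertex of $D$ has at most two neighbors in $S$, and hence at least two neighbors in $D$. Call a vertex of $D$ \emph{thin} if it has exactly two neighbors in $D$. A thin vertex has exactly two neighbors in $S$.

\step{1}{If $v$ is thin and $y\in D$ is adjacent to $v$, then every neighbor of $y$ in $S$ is adjacent to $v$. Consequently, no two thin vertices are adjacent.}

Suppose that $y$ has a neighbor $c\in S\setminus N(v)$.

Assume first that $N(v)\cap S=\{p,u\}$. Since $G$ contains no diamond and no $K_4$, the vertex $y$ is adjacent to neither $p$ nor $u$. A root path from $u$ to $c$, together with $v$ and $y$, forms a hole. The neighbors of $p$ in this hole are exactly $u,v,c$, a contradiction.

So $N(v)\cap S=\{a,a'\}\subseteq U$. The vertices $a,a'$ are non-adjacent, since $\{p,v,a,a'\}$ is not a diamond. With $c$ and $a$ chosen as in Lemma~\ref{lem:neighbor}, the set $\{a,y,v,c\}$ is a diamond, a contradiction.

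The last assertion now follows from Lemma~\ref{lem:basic}(i). This proves (1).

\step{2}{Some cycle of $D$ has at most three vertices that are not thin.}

Suppose not, and let $D'$ be obtained from $D$ by suppressing all thin vertices. Then $D'$ is a simple triangle-free graph of minimum degree at least three, and $D$ is a subdivision of $D'$. An ISK4 or an induced $K_{3,3}$ in $D'$ would give an induced subdivision of $K_4$ or of $K_{3,3}$ in $D$. By Lemma~\ref{lem:subdivision} there is neither, and this contradicts Theorem~\ref{thm:trianglefree}. This proves (2).

\medskip

Let $Z$ be a shortest cycle as in (2). Then $Z$ is induced, so it is a hole, and by (1) its length is at most six. Since $Z$ is not a forcer, some vertex $x\notin Z$ has at least three neighbors in $Z$, and therefore at least four.

No three neighbors of $x$ are consecutive in $Z$, because $G$ is diamond-free. So $Z$ has length six, and $x$ is adjacent to all of $Z$ except for two opposite vertices. By (1) and (2), the thin vertices of $Z$ are three alternate vertices. Thus $x$ is adjacent to a thin vertex, which implies that $x\in S$. Also, one of the two non-neighbors of $x$ in $Z$ is thin, and its neighbors in $Z$ are adjacent to $x$. This contradicts (1).
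\end{proof}

It remains to deal with $2$-cutsets. Adding an edge between the two vertices of a $2$-cutset may create a diamond, so we argue differently from Section~\ref{sec:five}.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $G$ be a counterexample with as few vertices as possible. Then $G$ is connected, has minimum degree at least four, and has no clique cutset. By Theorem~\ref{thm:three}, $G\notin\C$. Also, $G$ is not a rich square, a complete bipartite graph or a complete tripartite graph. By Vizing's theorem it is not the line graph of a subcubic graph. So by Theorem~\ref{thm:LMT}, $G$ has a $2$-cutset.

Choose a $2$-cutset $\{a,b\}$ and a component $X$ of $G\setminus\{a,b\}$ with $|X|$ minimum. Then $a,b$ are non-adjacent and $|X|\geq 3$. Each of $a,b$ has at least two neighbors in $X$. Indeed, if $k$ were the only neighbor of $a$ in $X$, then $\{k,b\}$ would cut off $X\setminus\{k\}$.

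Let $P$ be a path from $a$ to $b$ with interior in another component of $G\setminus\{a,b\}$, and let $G'=G[X\cup P]$. In $G'$, the vertices of $X$ have degree at least four and the vertices of $P^*$ have degree two.

\step{1}{$G'$ has no clique cutset and no proper $2$-cutset.}

Suppose that $K$ is such a cutset. If some component of $G'\setminus K$ is contained in $X$, then its neighborhood is a cutset of $G$ contained in $K$. By the choice of $X$, this component is $X$ and $K=\{a,b\}$. But $\{a,b\}$ is neither a clique nor a proper $2$-cutset of $G'$.

So every component of $G'\setminus K$ meets $P$, and hence $K$ contains a vertex of $P^*$. Suppose that $K\subseteq P$. If $K$ is a clique, then $G'\setminus K$ is connected. Otherwise $G'\setminus K$ has exactly two components, and one of them forms a subpath of $P$ together with $K$. Both cases contradict the choice of $K$.

Therefore $K$ consists of a vertex of $P^*$ and a vertex $k\in X$, and it separates $a$ from $b$. Then each component of $X\setminus\{k\}$ is cut off in $G$ by $\{a,k\}$ or by $\{b,k\}$, contrary to the choice of $X$. This proves (1).

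\step{2}{$G'\notin\C$.}

Suppose that $G'\in\C$. Let $H$ be obtained from two copies of $G[X\cup\{a,b\}]$ by identifying the two copies of $a$ and the two copies of $b$. Then $H$ is diamond-free, and in particular $K_{2,2,2}$-free. Its minimum degree is at least four.

Suppose that $H$ contains a subdivision $J$ of $K_4$, $K_{3,3}$ or $\overline{C_6}$. These three graphs are $3$-connected. So for one of the two copies of $X$, the part of $J$ in that copy is empty or is the interior of a path from $a$ to $b$. Replacing this path by $P$, if necessary, gives an induced subdivision of the same graph in $G'$. This is impossible by the definition of $\C$ and Lemma~\ref{lem:subdivision}. Hence $H\in\C$, contrary to Theorem~\ref{thm:three}. This proves (2).

\medskip

Now apply Theorem~\ref{thm:LMT} to $G'$. The first outcome does not hold, since $G'$ has a vertex of degree two. Nor is $G'$ a rich square, since it is diamond-free and only $a$ and $b$ can have degree three. So $G'$ is the line graph of a subcubic graph.

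It follows that every vertex of $X$ has degree exactly four in $G$. Moreover, $G'$ contains no $K_{1,3}$, so the neighbors of $a$ in $X$ form a clique, and there are exactly two of them. The same holds for $b$. Thus exactly four edges leave $X$.

Take a $4$-coloring of $G\setminus X$. Each vertex of $X$ has at least as many available colors as it has neighbors in $X$, and the coloring does not extend to $G$. By Theorem~\ref{thm:ERT}, every block of $X$ is an edge or an odd cycle. Hence every vertex of $X$ that is not a cut vertex of $X$ is adjacent to both $a$ and $b$. There are at most two such vertices, so $X$ is a path. An end of this path has degree at most three in $G$, a contradiction.
\end{proof}

We close by indicating where the fifth color is spent. Suppose that the apex $p$ of a lobe is complete to $D$. Extending a $4$-coloring then means coloring $D$ with three colors, while each vertex with a neighbor in $U$ has only two colors available. Theorem~\ref{thm:trianglefree} does not say where the vertices of degree two lie, so it does not cover this situation, and we have not been able to handle it.

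\begin{thebibliography}{9}

\bibitem{ACV}
{\sc Abrishami, T., Chudnovsky, M., and Vu\v{s}kovi\'c, K.}
Induced subgraphs and tree decompositions I. Even-hole-free graphs of bounded degree.
{\em Journal of Combinatorial Theory, Series B 157} (2022), 144--175.

\bibitem{Chen8}
{\sc Chen, G., Chen, Y., Cui, Q., Feng, X., and Liu, Q.}
The chromatic number of graphs with no induced subdivision of $K_4$.
{\em Graphs and Combinatorics 36} (2020), 719--728.

\bibitem{ChenDB}
{\sc Chen, G., Chen, Y., Cui, Q., Feng, X., and Liu, Q.}
The chromatic number of \{ISK4, diamond, bowtie\}-free graphs.
{\em Journal of Graph Theory 96} (2021), 554--577.

\bibitem{CLSSTV}
{\sc Chudnovsky, M., Liu, C.-H., Schaudt, O., Spirkl, S., Trotignon, N., and Vu\v{s}kovi\'c, K.}
Triangle-free graphs that do not contain an induced subdivision of $K_4$ are 3-colorable.
{\em Journal of Graph Theory 92} (2019), 67--95.

\bibitem{ERT}
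{\sc Erd\H{o}s, P., Rubin, A.~L., and Taylor, H.}
Choosability in graphs.
{\em Congressus Numerantium 26} (1980), 125--157.

\bibitem{Le}
{\sc Le, N.~K.}
Chromatic number of ISK4-free graphs.
{\em Graphs and Combinatorics 33} (2017), 1635--1646.

\bibitem{LMT}
{\sc L\'ev\^eque, B., Maffray, F., and Trotignon, N.}
On graphs with no induced subdivision of $K_4$.
{\em Journal of Combinatorial Theory, Series B 102} (2012), 924--947.

\bibitem{LSW}
{\sc Liu, F., Sun, S., and Wang, Y.}
On the structures of \{diamond, bowtie\}-free graphs that do not contain an induced subdivision of $K_4$.
{\em arXiv:2603.17645} (2026).

\bibitem{TV}
{\sc Trotignon, N., and Vu\v{s}kovi\'c, K.}
On triangle-free graphs that do not contain a subdivision of the complete graph on four vertices as an induced subgraph.
{\em Journal of Graph Theory 84} (2017), 233--248.

\end{thebibliography}

\end{document}
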